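\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumitem,hyperref}
\newcommand{\defn}[1]{\textbf{#1}}
\newcommand{\ph}{\varphi}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\BBB}{\mathcal B}
\newcommand{\CCC}{\mathcal C}
\newcommand{\DDD}{\mathcal D}
\newcommand{\EEE}{\mathcal E}
\newcommand{\FFF}{\mathcal F}
\newcommand{\GGG}{\mathcal G}
\newcommand{\LLL}{\mathcal L}
\newcommand{\OOO}{\mathcal O}
\newcommand{\TTT}{\mathcal T}
\newcommand{\UUU}{\mathcal U}
\newcommand{\VVV}{\mathcal V}
\DeclareMathOperator{\Per}{Per}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Specification and renewal in shift spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Climenhaga proved that a non-uniform specification property for a shift space gives a unique equilibrium state with strong statistical properties, as well as analyticity of the pressure. We give a short proof of his theorem. The key pressure gap is obtained from Kraft's inequality and submultiplicativity. An expansion of the potential then exhibits the equilibrium state as a concatenation of independent random words with exponential tails. Transfer operators, liftability, and thermodynamic formalism on countable alphabets are not needed.
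\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main result}

Let $(X,\sigma)$ be a shift space over a finite alphabet, with language $\LLL$. For a continuous potential $\ph$, the \defn{pressure} $P(\ph)$ is the supremum of $h(\mu)+\int\ph\,d\mu$ over invariant probability measures, and the maximisers are the \defn{equilibrium states}. For H\"older $\ph$, Bowen proved uniqueness under the specification property \cite{Bo74}, and Climenhaga and Thompson showed that it is enough to have specification on a sufficiently large collection of words \cite{CT13}. These arguments give no rate of mixing. Rates are supplied by the following theorem of Climenhaga \cite[Theorem 1.1]{Cl18}, which we reprove. Here $P(\DDD,\ph)$ is the pressure of a collection of words; this and the other terms are defined in \S\ref{sec:defs}.

\begin{theorem}\label{thm:main}
Let $\ph$ be a H\"older potential on a one- or two-sided shift space $X$ over a finite alphabet. Assume that some $\GGG\subset\LLL$ has the following properties.
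\begin{enumerate}[label=\textup{\textbf{[\Roman*]}}]
\item\label{spec} For some $\tau\in\NN$, every pair $v,w\in\GGG$ admits $u\in\LLL$ with $|u|\le\tau$ such that $v'uw'\in\GGG$ for all suffixes $v'\in\GGG$ of $v$ and all prefixes $w'\in\GGG$ of $w$.
\item\label{gap} For some $\CCC^{\mathrm p},\CCC^{\mathrm s}\subset\LLL$ we have $P(\CCC^{\mathrm p}\cup\CCC^{\mathrm s}\cup(\LLL\setminus\CCC^{\mathrm p}\GGG\CCC^{\mathrm s}),\ph)<P(\ph)$.
\item\label{overlap} For some $L\in\NN$, the conditions $uvw\in\LLL$, $uv,vw\in\GGG$ and $|v|\ge L$ imply $v,uvw\in\GGG$.
\end{enumerate}
Then:
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{unique} there is exactly one equilibrium state $\mu$;
\item\label{gibbs} $\mu$ has the Gibbs property for $\ph$ on $\GGG$;
\item\label{periodic} for every $p\le P(\ph)$, the weighted periodic orbit measures $\mu_{n,p}$ of \eqref{eqn:per} converge to $\mu$;
\item\label{edc} up to a period, correlations of H\"older functions decay exponentially and, if $X$ is two-sided, $\mu$ is Bernoulli;
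\item\label{clt} every H\"older $\psi$ satisfies the central limit theorem, and the variance vanishes exactly when $\psi$ is cohomologous to a constant;
\item\label{analytic} for every H\"older $\psi$, the map $t\mapsto P(\ph+t\psi)$ is real analytic near $0$.
\end{enumerate}
\end{theorem}

\begin{remark}
In \cite{Cl18}, conclusion \ref{periodic} is stated with $p=0$. That case is included above when $P(\ph)\ge0$, but it is false in general when $P(\ph)<0$. For $\ph\equiv-1$ on the full $2$-shift, the total weight of all periodic points is $\sum_k(2/e)^k<\infty$, so $\mu_{n,0}$ has a purely atomic limit. The parameter $p$ corrects this normalisation.
\end{remark}

\subsection{Earlier work and the present approach}

The only previous proof of Theorem \ref{thm:main} known to us is the one in \cite{Cl18}. It finds a family of freely concatenable words by adapting an argument of Bertrand \cite{Be88}, and proves a pressure gap for the generators by a long induction with conditional counting estimates. It then builds a countable-state Markov shift, verifies strong positive recurrence, lifts equilibrium states to it, and applies the theory in \cite{Sa99,CS09,Da13}. We keep the first step, which takes a few lines, and replace the others.
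\begin{enumerate}
\item \emph{The pressure gap.} We do not estimate how often a synchronising pattern occurs. Kraft's inequality shows that the words avoiding it have finite total weight, polynomial in the scale $M$ of the pattern. Obstructions longer than $M$ have exponentially small weight, so a geometric series gives the gap.
\item \emph{The measure.} We expand the potential so that the weights of suitable blocks multiply exactly. The pressure then solves one scalar analytic equation, and uniqueness follows from its differentiability. The statistical properties come from the renewal theorem.
\end{enumerate}

Several ingredients are borrowed. Lemma \ref{lem:kraft} is the usual proof of the Kraft--McMillan inequality, and unique decipherability is checked by Sch\"utzenberger's criterion; see \cite{BPR10} for both. Pavlov \cite{Pa18} studied measures of maximal entropy of coded shifts through the generating function of the code. Passing from summability to exponential decay is an idea from percolation and spin systems \cite{Ha57,Si80}. The expansion in \S\ref{sec:renewal} is of Fortuin--Kasteleyn type \cite{FK72}, and representations of one-dimensional Gibbs states by independent words go back to Lalley \cite{La86}; see also Berbee \cite{Be87}. For recent work on the Bernoulli and K properties of unique equilibrium states, which we do not use, see \cite{Au26,Wa26}.

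No result of \cite{Cl18} is assumed. Apart from textbook facts, we quote only the two classical results in Theorem \ref{thm:classical}. We neither need nor reprove the structure theorem \cite[Theorem 1.2]{Cl18}, and we do not treat the weaker forms of \ref{overlap} discussed in \cite[\S3]{Cl18}.

\subsubsection*{Structure of the paper}
After the definitions in \S\ref{sec:defs}, we state two intermediate theorems in \S\ref{sec:intermediate}. They are proved in \S\S\ref{sec:code}--\ref{sec:renewal}, using two counting lemmas from \S\ref{sec:prep}. Theorem \ref{thm:main} is deduced in \S\ref{sec:consequences}.

\section{Definitions}\label{sec:defs}

\subsection{Shift spaces and thermodynamic formalism}

A \defn{shift space} is a nonempty closed subset $X$ of $A^\ZZ$ or $A^{\NN\cup\{0\}}$ with $\sigma X=X$, where $A$ is finite. The distance between $x\ne y$ is $e^{-\min\{|k|:x_k\ne y_k\}}$. The \defn{language} $\LLL$ consists of the finite words occurring in $X$, including the empty word. We index letters from $0$ and put $[w]=\{x\in X:x_{[0,|w|)}=w\}$. Prefixes and suffixes are nonempty and may be the whole word. For collections of words, $\DDD\EEE$ and $\DDD^k$ denote sets of concatenations, and $\DDD_n,\DDD_{\le n},\DDD_{\ge n}$ denote restrictions on the length.

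Write $S_n\ph=\sum_{k<n}\ph\circ\sigma^k$. The \defn{weight} of $w\in\LLL$ is $\omega_\ph(w)=\sup_{x\in[w]}e^{S_{|w|}\ph(x)}$, and words outside $\LLL$ have weight $0$. Put
\[
P(\DDD,\ph)=\varlimsup_{n\to\infty}\frac1n\log\sum_{w\in\DDD_n}\omega_\ph(w).
\]
Equilibrium states exist, and $P(\LLL,\ph)=P(\ph)$ \cite[Chapters 8--9]{Wa82}. If $\ph$ is H\"older, there is $\kappa\ge1$ such that $e^{S_{|w|}\ph}$ varies by a factor of at most $\kappa$ on each $[w]$. Hence, whenever $w^1\cdots w^k\in\LLL$,
\begin{equation}\label{eqn:distortion}
\kappa^{-k}\prod_j\omega_\ph(w^j)\le\omega_\ph(w^1\cdots w^k)\le\prod_j\omega_\ph(w^j).
\end{equation}
In particular, the pressure of $\DDD\cup\EEE$ or of $\DDD\EEE$ is at most the larger of the two pressures.

\subsection{Statistical properties}

The \defn{Gibbs property on $\GGG$} means that the ratio $\mu[w]/(\omega_\ph(w)e^{-|w|P(\ph)})$ is bounded above on $\LLL$ and bounded away from $0$ on $\GGG$. With $\Per_k=\{x:\sigma^kx=x\}$, let $\mu_{n,p}$ be the probability measure proportional to
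\begin{equation}\label{eqn:per}
\sum_{k=1}^n\ \sum_{x\in\Per_k}e^{S_k\ph(x)-kp}\,\delta_x .
\end{equation}
Convergence of measures is in the weak* topology.

A property holds \defn{up to a period} if there are disjoint sets $Y_i$, $i\in\ZZ/d\ZZ$, of total measure $1$ and with $\sigma Y_i=Y_{i+1}$, such that it holds for each $(Y_i,\sigma^d,d\cdot\mu|_{Y_i})$. In \ref{edc}, the rate of decay may depend on the H\"older exponent of the observables, and the constant on the observables themselves.

The \defn{central limit theorem} for $\psi$ says that $n^{-1/2}S_n(\psi-\int\psi\,d\mu)$ converges in distribution to a centred, possibly degenerate, normal law. We call $\psi$ \defn{cohomologous to a constant} if $\psi-u+u\circ\sigma$ is $\mu$-a.e.\ constant for some $u\in L^1(\mu)$.

For a probability measure $\nu$ on a two-sided shift, let $b_\nu(n)$ be the supremum over $a\in\ZZ$ of the total variation distance between the joint law of $(x_{(-\infty,a]},x_{[a+n,\infty)})$ and the product of its two marginals. We use the following special cases of theorems of Friedman and Ornstein \cite{FO70} and of Ibragimov \cite[Theorem 18.6.3]{IL71}.

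\begin{theorem}\label{thm:classical}
Let $\nu$ be an invariant probability measure on a two-sided shift over a finite alphabet, and suppose that $b_\nu(n)$ decays exponentially. Then $\nu$ is isomorphic to a Bernoulli scheme. Moreover, if $\Psi$ is H\"older with mean zero and $\varsigma^2=\sum_{k\in\ZZ}\int\Psi\cdot\Psi\circ\sigma^k\,d\nu$ is positive, then $n^{-1/2}S_n\Psi$ converges in distribution to the centred normal law of variance $\varsigma^2$.
\end{theorem}

\section{Intermediate results and structure of the proof}\label{sec:intermediate}

From now on we assume \ref{spec}--\ref{overlap}, and we subtract a constant from $\ph$ so that $P(\ph)=0$. We also take $X$ to be two-sided. A one-sided shift and its natural extension have the same language and the same periodic orbits, and their invariant measures correspond, with the same entropy. Thus the conclusions descend to the one-sided shift, once we check in \S\ref{sec:consequences} that the sets $Y_i$ and the function $u$ do. The letter $K$ denotes positive constants whose value may change.

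Write $\omega=\omega_\ph$ and
\[
Z(\DDD,t)=\sum_{w\in\DDD}\omega(w)e^{t|w|},\qquad Z(\DDD)=Z(\DDD,0).
\]
Then $Z(\DDD\EEE,t)\le Z(\DDD,t)Z(\EEE,t)$, and $Z(\LLL,t)<\infty$ for $t<0$. Call $\DDD$ \defn{thin} if $Z(\DDD,t)<\infty$ for some $t>0$, that is, if $P(\DDD,\ph)<0$. For thin $\DDD$, the function $Z(\DDD,\cdot)$ is continuous at $0$.

By \ref{gap} there is a thin collection $\CCC\subset\LLL$, containing the empty word, with
\begin{equation}\label{eqn:decomp}
\LLL\subset\CCC\cup\CCC\GGG\CCC .
\end{equation}
We use \ref{gap} only in this form. After replacing $\CCC$ by $\CCC\CCC\cap\LLL$, we may delete the empty word from $\GGG$. Words in $\GGG$ are \defn{good}, and words in $\CCC$ are \defn{obstructions}. Since $\LLL$ is not thin, there are arbitrarily long good words.

\begin{theorem}\label{thm:code}
For each $N\in\NN$ there are words $r,\bar s$ of length at least $N$, and a collection $\FFF\subset\LLL$ of nonempty words with $\FFF\FFF\subset\FFF$, such that:
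\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{context} for $f\in\FFF$, the word $rf\bar s$ is in $\LLL$, $rf$ ends with $r$, and $f\bar s$ begins with $\bar s$;
\item\label{free} each $f\in\FFF$ factors in exactly one way into words of $I:=\FFF\setminus\FFF\FFF$;
\item\label{embed} each $g\in\GGG$ is a subword of some $\hat g\in\FFF$ with $|\hat g|\le|g|+K$;
\item\label{thin} $I$ is thin.
\end{enumerate}
\end{theorem}

The boundaries between consecutive $I$-factors of $f\in\FFF$ are its \defn{cuts}. By \ref{free}, factorisations of $f$ into words of $\FFF$ correspond to sets of cuts.

\begin{theorem}\label{thm:renewal}
For every H\"older $\psi$, the map $t\mapsto P(\ph+t\psi)$ is real analytic near $0$. Moreover, there are $\FFF$ as in Theorem \ref{thm:code} and a probability vector $q$ on $\FFF$ such that $\sum_fq(f)e^{\eta|f|}<\infty$ for some $\eta>0$, and
\begin{equation}\label{eqn:qstar}
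K^{-1}\omega(f)\le q^*(f):=\sum_{k\ge1}\ \sum_{\substack{f=f^1\cdots f^k\\ f^j\in\FFF}}q(f^1)\cdots q(f^k)\le K\omega(f)\qquad(f\in\FFF).
\end{equation}
\end{theorem}

The equilibrium state will be the law of a stationary concatenation of independent words with distribution $q$.

\section{Preparation for the proofs}\label{sec:prep}

\begin{lemma}\label{lem:kraft}
Suppose that, for every $k$, concatenation maps $k$-tuples of words of $\EEE$ injectively into $\LLL$. Then $Z(\EEE)\le\kappa$.
\end{lemma}

\begin{proof}
For $t<0$ and all $k$, \eqref{eqn:distortion} gives $(Z(\EEE,t)/\kappa)^k\le Z(\LLL,t)<\infty$. So $Z(\EEE,t)\le\kappa$. Let $t\uparrow0$.
\end{proof}

\begin{lemma}\label{lem:counting}
Let $\FFF\subset\LLL$ satisfy $\FFF\FFF\subset\FFF$ and \ref{embed}. Then:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $\omega(g)\le K\omega(\hat g)$ for $g\in\GGG$, and $Z(\EEE)\le KZ(\{\hat g:g\in\EEE\})$ for $\EEE\subset\GGG$;
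\item $Z(\LLL_n)\le K$ for all $n$;
\item $P(\FFF,\ph+t\psi)=P(\ph+t\psi)$ for H\"older $\psi$ and all real $t$ near $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $g\mapsto\hat g$ adds boundedly many letters, so it has bounded multiplicity and changes weights by a bounded factor. This gives (1). Lemma \ref{lem:kraft} gives $Z(\FFF_n)\le\kappa$, so $Z(\GGG_n)\le K$ by (1). By \eqref{eqn:decomp},
\[
Z(\LLL_n)\le Z(\CCC)+Z(\CCC)^2\sup_jZ(\GGG_j),
\]
which gives (2). For (3), put $\ph'=\ph+t\psi$. Pressures are $1$-Lipschitz in the supremum norm, so $P(\CCC,\ph')<P(\ph')$ for small $t$. Then \eqref{eqn:decomp} gives $P(\ph')=P(\GGG,\ph')$, and the argument for (1) gives $P(\GGG,\ph')\le P(\FFF,\ph')\le P(\ph')$.
\end{proof}

\section{Proof of Theorem \ref{thm:code}}\label{sec:code}

\subsection{Free concatenation}

We may assume $N\ge L$. We begin with Bertrand's argument, in the form used in \cite[\S7.1]{Cl18}. For $v,w\in\GGG$, let $E(v,w)$ be the finite nonempty set of words $u$ allowed by \ref{spec}. This set can only shrink when $v$ is extended to the left, and $w$ to the right, within $\GGG$. Choose $r,s\in\GGG_{\ge N}$ minimising $\#E(r,s)$, and fix $c\in E(r,s)$. Put $\bar s=cs$ and
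\[
\UUU=\{u\in\GGG:u\text{ ends with }r\},\qquad
\VVV=\{cy:y\in\GGG\text{ begins with }s\}.
\]
By minimality, $E(u,y)=E(r,s)$ for all such $u$ and $y$. Therefore
\[
\UUU\VVV\subset\GGG .
\]
Define
\[
\FFF=\{f\text{ nonempty}:\UUU f\subset\UUU\text{ and }f\VVV\subset\VVV\}.
\]
Clearly $\FFF\FFF\subset\FFF$. Since $r\in\UUU$ and $\bar s\in\VVV$, property \ref{context} holds, and $\FFF\subset\LLL$.

Given $g\in\GGG$, two uses of \ref{spec} produce words $a,b$ of length at most $\tau$ with $y=sagbr\in\GGG$. Put
\begin{equation}\label{eqn:hat}
\hat g=cy=csagbr .
\end{equation}
As $\hat g\in\VVV$ ends with $r$, we have $\UUU\hat g\subset\UUU$. As $y\in\UUU$ begins with $s$, we have $\hat g\VVV\subset\VVV$. So $\hat g\in\FFF$, and \ref{embed} holds.

\subsection{Unique decipherability}

Membership in $\FFF$ can be tested in a single context.

\begin{lemma}\label{lem:test}
Let $f$ be a nonempty word. If $uf\in\UUU$ for some $u\in\UUU$, and $fv\in\VVV$ for some $v\in\VVV$, then $f\in\FFF$.
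\end{lemma}

\begin{proof}
Inside the good word $ufv$, the good words $uf$ and $r(fv)$ overlap in $rf$. So $rf\in\GGG$ by \ref{overlap}. It ends with $r$, being a suffix of $uf$. Now let $u'\in\UUU$. Inside the good word $u'(fv)$, the good words $u'$ and $rf$ overlap in $r$. So $u'f\in\GGG$, and hence $u'f\in\UUU$.

The other inclusion is the mirror image. As $f\bar s$ is a prefix of $fv\in\VVV$, we have $f\bar s=cy$, where $y$ begins and ends with $s$. Write $v=\bar sz$. Inside $ufv$, the good words $(uf)\bar s=ucy$ and $yz$ overlap in $y$, so $y\in\GGG$. Now let $v'=\bar sz'\in\VVV$. Inside the good word $(uf)v'$, the good words $y$ and $sz'$ overlap in $s$. So $yz'\in\GGG$, and $fv'=cyz'\in\VVV$.
\end{proof}

Factorisations into words of $I$ exist by induction on the length. Suppose that $v^1\cdots v^k=w^1\cdots w^\ell$ are two of them, and that $w^1=v^1f$ with $f$ nonempty. Lemma \ref{lem:test}, with $u=rv^1$ and $v=w^2\cdots w^\ell\bar s$, gives $f\in\FFF$. This contradicts $w^1\in I$. By symmetry $v^1=w^1$, and induction proves \ref{free}. Lemma \ref{lem:kraft} now gives
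\begin{equation}\label{eqn:kraft}
Z(I^k)\le\kappa\qquad\text{for all }k\ge1 .
\end{equation}

\subsection{The pressure gap}

Let $M\ge|rcs|$; in the next two lemmas the constants do not depend on $M$. Call an obstruction \defn{long} if its length is at least $M$. A \defn{marker} is a word $uv$ with $u\in\UUU_{\ge2M}$ and $v\in\VVV_{\ge2M}$. Put
\begin{align*}
\DDD&=\{w\in\LLL:\text{no subword of $w$ is a marker}\},\\
\OOO&=\{w\in\LLL_{\ge1}:\text{every letter of $w$ lies in a long obstruction inside $w$}\}.
\end{align*}

\begin{lemma}\label{lem:D}
We have $Z(\DDD)\le KM^2$, and $\DDD$ is thin.
\end{lemma}

\begin{proof}
Let $g\in\GGG$. Suppose that a cut of the word $\hat g$ in \eqref{eqn:hat} splits $g$ as $g'g''$ with $|g'|,|g''|\ge2M$. Then $rcsag'\in\UUU$ and $g''br\bar s\in\VVV$. We apply \ref{overlap} inside $r\hat g\bar s$. The good words $rcsag'$ and $g$ overlap in $g'$, so $g'\in\UUU$. Writing $g''=cy$, the good words $g$ and $ybr\bar s$ overlap in $y$, so $g''\in\VVV$. Thus $g$ is a marker.

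Consequently, if $g\in\GGG\cap\DDD$, every cut of $\hat g$ is within $M':=2M+|rcs|+\tau$ of one of its ends. So $\hat g\in\LLL_{\le M'}\,I\,\LLL_{\le M'}$. Lemma \ref{lem:counting} and \eqref{eqn:kraft} give $Z(\GGG\cap\DDD)\le KM^2$. Since $\DDD$ is closed under taking subwords, \eqref{eqn:decomp} gives $\DDD\subset\CCC\cup\CCC(\GGG\cap\DDD)\CCC$, and so $Z(\DDD)\le KM^2$.

In particular $Z(\DDD_n)<1$ for some $n\ge1$. Since $\DDD_{kn+j}\subset(\DDD_n)^k\LLL_j$ for $0\le j<n$, it follows that $\DDD$ is thin.
\end{proof}

\begin{lemma}\label{lem:O}
There is $\delta>0$ such that $Z(\OOO,\delta)\le Ke^{-\delta M}$ for all large $M$.
\end{lemma}

\begin{proof}
Choose $\delta>0$ with $Z(\CCC,4\delta)<\infty$, so that $Z(\CCC_{\ge M},3\delta)\le Ke^{-\delta M}$. Given $w\in\OOO$, take a minimal cover of $w$ by long obstructions, ordered from left to right. The odd-numbered ones are disjoint, as are the even-numbered ones, and one of these two families covers at least half of $w$. Hence $w=y^0z^1y^1\cdots z^ky^k$ with $k\ge1$, $z^j\in\CCC_{\ge M}$ and $\sum|y^j|\le\sum|z^j|$. Then $|w|\le3\sum|z^j|-\sum|y^j|$, so
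\[
Z(\OOO,\delta)\le\sum_{k\ge1}Z(\LLL,-\delta)^{k+1}Z(\CCC_{\ge M},3\delta)^k .
\]
For large $M$, this geometric series is at most $Ke^{-\delta M}$.
\end{proof}

Fix $M$ so large that Lemma \ref{lem:O} applies and $Z(\OOO)Z(\DDD)<1$. Both collections are thin, so $Z(\OOO,t)Z(\DDD,t)<1$ for some $t>0$. Therefore
\[
\TTT:=\bigcup_{k\ge0}\DDD(\OOO\DDD)^k\quad\text{is thin.}
\]
It remains to compare $I$ with $\TTT$. An obstruction could reach outside a given word of $I$, so we place that word between two others.

\begin{lemma}\label{lem:three}
If $n\ge2M$ and $w^1,w^2,w^3\in I_n$, then $w=w^1w^2w^3$ has a subword in $\TTT$ of length at least $n/2$.
\end{lemma}

\begin{proof}
Long obstructions belong to $\TTT$, so we may assume that all obstructions in $w$ are shorter than $n/2$. We claim that \emph{every occurrence of a marker in $w^2$ meets a long obstruction in $w$}.

Suppose not. We work in $rw\bar s\in\LLL$, indexed so that $w$ occupies $[0,3n)$, and call an interval good if it carries a good word. By \ref{overlap}, the union of two good intervals sharing at least $L$ letters is good. Let the offending marker have $w_{[a,i)}\in\UUU$ and $w_{[i,b)}\in\VVV$, where $n\le a\le i-2M$ and $i+2M\le b\le2n$.

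The word $w_{[0,i)}$ is too long to be an obstruction, so it lies in $\CCC\GGG\CCC$. The first obstruction in this decomposition is shorter than $n/2$. The second ends at $i$, so it is not long. Thus there is a good interval $[j,k)$ with $0\le j<n/2$ and $i-M<k\le i$. In the list of good intervals
\[
[-|r|,n),\qquad[j,k),\qquad[a,i),
\]
consecutive members share at least $L$ letters. Their union is therefore good, and $rw_{[0,i)}\in\UUU$.

In the same way, decomposing $w_{[i+|c|,3n)}$ gives a good interval $[j',k')$ with $i+|c|\le j'<i+|c|+M$ and $5n/2<k'\le3n$. Consecutive members of the list of good intervals
\[
[i+|c|,b),\qquad[j',k'),\qquad[2n+|c|,3n+|\bar s|)
\]
share at least $M-|c|\ge L$ letters. Hence $w_{[i,3n)}\bar s\in\VVV$.

Now apply Lemma \ref{lem:test} twice. With $u=rw^1$ and $v=w_{[i,3n)}\bar s$ it gives $w_{[n,i)}\in\FFF$. With $u=rw_{[0,i)}$ and $v=w^3\bar s$ it gives $w_{[i,2n)}\in\FFF$. This contradicts $w^2\in I$ and proves the claim.

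Let $S\subset[0,3n)$ be the set of letters covered by long obstructions in $w$. Each maximal interval of $S$ carries a word of $\OOO$. By the claim, each maximal interval of $[n,2n)\setminus S$ carries a word of $\DDD$. So the union of $[n,2n)$ with the maximal intervals of $S$ that meet it carries a word of $\TTT$.
\end{proof}

Sum over the position of this subword. By \eqref{eqn:distortion} and Lemma \ref{lem:counting}(2),
\[
\kappa^{-3}Z(I_n)^3\le Z(I_nI_nI_n)\le Kn\,Z(\TTT_{\ge n/2}).
\]
The right side decays exponentially, so $I$ is thin. This proves Theorem \ref{thm:code}.\qed

\section{Proof of Theorem \ref{thm:renewal}}\label{sec:renewal}

\subsection{Expanding the potential}

Choose $\theta\in(0,1)$ such that $\ph$ and $\psi$ vary by $O(\theta^j)$ on each set $C_j(x)=\{y\in X:y_{[-j,j]}=x_{[-j,j]}\}$. For complex $t$ with $|t|\le1$, put
\[
\Phi_j^t(x)=\min_{C_j(x)}\ph-\theta^j+t\min_{C_j(x)}\psi,\qquad J_j^t=\Phi_j^t-\Phi_{j-1}^t .
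\]
Both minima increase with $j$, by $O(\theta^j)$ at each step, and $J_j^0\ge(1-\theta)\theta^{j-1}$. Hence there is $B$ such that, for all $j\ge1$,
\begin{equation}\label{eqn:J}
|J_j^t|\le J_j^{|t|}\le B\theta^j .
\end{equation}
Also $J_j^t\ge0$ for all $j$ if $t$ is real and near $0$. Choose $N$ with
\begin{equation}\label{eqn:N}
\sum_{j>N}2jB\theta^{j/2}\le1,
\end{equation}
and take $r,\bar s,\FFF$ from Theorem \ref{thm:code}.

Given $f\in\FFF$, let $x\in[f]$ be a point in which $f$ is preceded by $r$ and followed by $\bar s$. Put $A^t(f)=S_{|f|}\Phi_N^t(x)$. This does not depend on $x$, and \ref{context} gives $A^t(ff')=A^t(f)+A^t(f')$.

A \defn{bond} of $f$ is an interval $b=[i-j,i+j]\subset[0,|f|)$ of radius $j>N$. Its energy $J_b^t=J_j^t(\sigma^ix)$ depends only on the subword it carries. Put
\[
H^t(f)=A^t(f)+\sum_bJ_b^t=\sum_{0\le i<|f|}\Phi^t_{n(i)}(\sigma^ix),
\]
where $n(i)=\max\{N,\min\{i,|f|-1-i\}\}$. Since $\Phi_j^t=\ph+t\psi+O(\theta^j)$, we have
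\begin{equation}\label{eqn:H}
|H^t(f)-\log\omega_{\ph+t\psi}(f)|\le K\qquad(f\in\FFF,\ -1\le t\le1).
\end{equation}

A bond \defn{crosses} a cut if it contains the letters on both sides of it. A set $\Gamma$ of bonds of $f$ is \defn{connecting} if every cut of $f$ is crossed by a bond in $\Gamma$. Define
\[
q_t(f)=e^{A^t(f)}\sum_{\Gamma\text{ connecting}}\ \prod_{b\in\Gamma}(e^{J_b^t}-1).
\]
Expand $\prod_b(1+(e^{J_b^t}-1))$ as a sum over all sets $\Gamma$ of bonds. The cuts not crossed by $\Gamma$ divide $f$ into words of $\FFF$, and $\Gamma$ consists of a connecting set for each of these words. Therefore
\begin{equation}\label{eqn:expansion}
e^{H^t(f)}=\sum_{k\ge1}\ \sum_{\substack{f=f^1\cdots f^k\\f^j\in\FFF}}q_t(f^1)\cdots q_t(f^k).
\end{equation}

\subsection{Exponential tails}

\begin{lemma}\label{lem:Q}
The series $Q(t,p)=\sum_{f\in\FFF}q_t(f)e^{-p|f|}$ converges absolutely and uniformly near $(0,0)\in\mathbb C^2$. In particular it is holomorphic there.
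\end{lemma}

\begin{proof}
Put $\lambda=\theta^{1/4}$. Open each bond $b$ of $f$ independently with probability $1-e^{-J_b^{|t|}}$, which is at most $B\theta^j$ when $b$ has radius $j$. We show by induction that any $k$ given cuts are all crossed by open bonds with probability at most $\lambda^k$.

This is trivial for $k=0$. Otherwise the first of the cuts is crossed by an open bond $b$, of some radius $j>N$. There are at most $2j$ choices of $b$ for each $j$, and $b$ crosses at most $2j$ of the cuts. The event that the remaining cuts are all crossed is independent of the state of $b$. So the probability is at most $\sum_{j>N}2jB\theta^j\lambda^{k-2j}$, which is at most $\lambda^k$ by \eqref{eqn:N}.

A word $f\in I^k$ has $k-1$ cuts. Using \eqref{eqn:J} and then \eqref{eqn:H} at $t=0$, we get
\[
|q_t(f)|\le|e^{A^t(f)}|\,e^{\sum_bJ_b^{|t|}}\,\PP(\text{the open bonds are connecting})
\le K\omega(f)e^{K|t||f|}\lambda^{k-1}.
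\]
It thus suffices to find $\eta>0$ with $\sum_k\lambda^kZ(I^k,\eta)<\infty$. By \eqref{eqn:kraft}, there is $k_0$ with $\lambda^{k_0}Z(I^{k_0})<1$. Since $I$ and $I^{k_0}$ are thin, some $\eta>0$ satisfies $Z(I,\eta)<\infty$ and $\lambda^{k_0}Z(I^{k_0},\eta)<1$. Submultiplicativity in $k$ finishes the proof.
\end{proof}

\subsection{The equation for the pressure}

Let $t$ and $p$ be real and near $0$. Then $q_t\ge0$, and \eqref{eqn:expansion} gives
\[
\sum_{f\in\FFF}e^{H^t(f)-p|f|}=\sum_{k\ge1}Q(t,p)^k .
\]
By \eqref{eqn:H} and Lemma \ref{lem:counting}(3), the left side converges for $p>P(\ph+t\psi)$ and diverges for $p<P(\ph+t\psi)$. By continuity of $Q$,
\[
Q(t,P(\ph+t\psi))=1\qquad\text{for all real $t$ near }0 .
\]
In particular $q=q_0$ is a probability vector, and it has an exponential moment by Lemma \ref{lem:Q}. Since $\partial_pQ(0,0)=-\sum_f|f|q(f)\ne0$ and the pressure is continuous, the implicit function theorem shows that $P(\ph+t\psi)$ is analytic near $t=0$. Finally, \eqref{eqn:qstar} follows from \eqref{eqn:H} and \eqref{eqn:expansion}. This proves Theorem \ref{thm:renewal}.\qed

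\section{Consequences of the renewal structure}\label{sec:consequences}

\subsection{Uniqueness}

Conclusion \ref{analytic} is part of Theorem \ref{thm:renewal}. If $\mu$ is an equilibrium state and $\psi$ is H\"older, then $P(\ph+t\psi)\ge t\int\psi\,d\mu$, with equality at $t=0$. Hence
\begin{equation}\label{eqn:derivative}
\int\psi\,d\mu=\frac d{dt}\Big|_{t=0}P(\ph+t\psi).
\end{equation}
H\"older functions are dense in $C(X)$, so this proves \ref{unique}.

\begin{lemma}\label{lem:LD}
Let $\psi$ be H\"older and $\delta>0$. Let $\BBB$ consist of the words $w\in\LLL_n$, $n\ge1$, such that $|\frac1nS_n\psi(x)-\int\psi\,d\mu|\ge\delta$ for some $x\in[w]$. Then $\BBB$ is thin.
\end{lemma}

\begin{proof}
We may assume $\int\psi\,d\mu=0$. By \eqref{eqn:derivative}, some $t>0$ satisfies $P(\ph\pm t\psi)\le t\delta/2$. Each $w\in\BBB_n$ has $\omega(w)\le\kappa e^{-t\delta n}(\omega_{\ph+t\psi}(w)+\omega_{\ph-t\psi}(w))$. So $P(\BBB,\ph)\le-t\delta/2$.
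\end{proof}

\subsection{The renewal process and the Gibbs property}

Fix $\FFF$ and $q$ from Theorem \ref{thm:renewal}, and put $m=\sum_f|f|q(f)$. Consider the Markov chain whose states are the pairs $(f,j)$ with $q(f)>0$ and $0\le j<|f|$. It moves from $(f,j)$ to $(f,j+1)$ if $j<|f|-1$, and otherwise to $(f',0)$ with probability $q(f')$. The chain is irreducible, and its stationary distribution gives $(f,j)$ mass $q(f)/m$.

Let $(\xi_n)_{n\in\ZZ}$ be the stationary chain, with law $\PP$. When $\xi_n=(f,j)$, put $x_n=f_j$, and call $n$ a \defn{renewal} if $j=0$. The subwords of $x$ between renewals lie in $\FFF$. So $x\in X$, and its law $\nu$ is ergodic. For $a<b$ and $f\in\FFF_{b-a}$,
\begin{equation}\label{eqn:renewal}
\PP(a\text{ and }b\text{ are renewals},\ x_{[a,b)}=f)=q^*(f)/m .
\end{equation}

We claim that $\nu=\mu$. Take $\psi,\delta,\BBB$ as in Lemma \ref{lem:LD}. By \eqref{eqn:renewal} and \eqref{eqn:qstar}, the events that $0$ and $n$ are renewals and $x_{[0,n)}\in\BBB$ have summable probabilities. So, almost surely on the event that $0$ is a renewal, $\frac1nS_n\psi(x)$ is within $\delta$ of $\int\psi\,d\mu$ at all large renewals $n$. These averages converge to $\int\psi\,d\nu$ by the ergodic theorem. As $\psi$ and $\delta$ are arbitrary, $\nu=\mu$.

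For $g\in\GGG$, \eqref{eqn:renewal} and Lemma \ref{lem:counting}(1) give
\[
\mu[g]\ge\mu[\hat g]\ge q^*(\hat g)/m\ge K^{-1}\omega(g).
\]
For $w\in\LLL_n$, $a\le0$ and $b\ge n$, \eqref{eqn:renewal} and Lemma \ref{lem:counting}(2) give
\[
\PP(a\text{ and }b\text{ are renewals},\ x\in[w])\le KZ(\LLL_{-a})\,\omega(w)\,Z(\LLL_{b-n})\le K\omega(w).
\]
Average over $-k<a\le0$ and $n\le b<n+k$, and let $k\to\infty$. Renewals almost surely have density $1/m$ in both directions, so the left side tends to $\mu[w]/m^2$. This proves \ref{gibbs}.

\subsection{The renewal theorem and periodic orbits}

Let $d_0=\gcd\{|f|:q(f)>0\}$. Put $u_k=\sum_{f\in\FFF_k}q^*(f)$ for $k\ge1$, with $u_0=1$ and $u_k=0$ for $k<0$. Put $\bar u_k=d_0/m$ if $d_0\mid k$, and $\bar u_k=0$ otherwise. We recall the proof of Kendall's estimate \cite{Ke59}. For $|z|<1$,
\[
\sum_{k\ge0}(u_k-\bar u_k)z^k=\frac1{1-\sum_fq(f)z^{|f|}}-\frac{d_0/m}{1-z^{d_0}} .
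\]
The right side is meromorphic on a disc of radius greater than $1$. In the closed unit disc, each term has poles only at the $d_0$-th roots of unity; these poles are simple and they cancel. Thus, for all $\rho<1$ sufficiently close to $1$,
\begin{equation}\label{eqn:kendall}
|u_k-\bar u_k|\le K\rho^k\qquad(k\in\ZZ),
\end{equation}
the case $k<0$ being trivial.

Give $x\in\Per_k$ the weight $e^{S_k\ph(x)}$. Repeating the words of $\FFF_k$ yields distinct points of $\Per_k$. So the total weight of $\Per_k$ is at least $u_k/K$, which is bounded away from $0$ along large multiples of $d_0$. By Lemma \ref{lem:LD}, the points of $\Per_k$ with $|\frac1kS_k\psi-\int\psi\,d\mu|\ge\delta$ have total weight at most $Ke^{-\eta k}$, for some $\eta>0$. For $p\le0=P(\ph)$ we have
\[
\sum_{k\le n}e^{-kp}e^{-\eta k}=o\Big(\sum_{k\le n,\ d_0\mid k}e^{-kp}\Big),
\]
so these points carry a vanishing proportion of \eqref{eqn:per}. Each inner sum in \eqref{eqn:per} is an invariant measure, so it gives $\psi$ and $\frac1kS_k\psi$ the same integral. Hence $\varlimsup_n|\int\psi\,d\mu_{n,p}-\int\psi\,d\mu|\le\delta$, which proves \ref{periodic}.

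\subsection{Decay of correlations and the Bernoulli property}

All renewals lie in one residue class modulo $d_0$, and this class is determined by $\xi_0$. Let $\PP_i$ be $\PP$ conditioned on the class being $-i$, and let $\mu_i$ be the law of $x$ under $\PP_i$. Then $\sigma_*\mu_i=\mu_{i+1}$, and $\mu$ is the average of the $\mu_i$.

\begin{lemma}\label{lem:mixing}
There is $\rho<1$ such that $b_{\mu_i}(n)\le K\rho^n$ for all $i$ and $n$.
\end{lemma}

\begin{proof}
Shifting permutes the $\PP_i$. By the Markov property, it therefore suffices to bound the mean $\ell^1$ distance between $\PP_i(\xi_n\in\cdot\mid\xi_0)$ and $\PP_i(\xi_n\in\cdot)$. The first positive renewal $T$ is a function of $\xi_0$. If $T\le n$, these two distributions give the state $(f,j)$ the masses $u_{n-j-T}\,q(f)$ and $\bar u_{n-j-T}\,q(f)$, respectively. By \eqref{eqn:kendall}, their distance is at most
\[
K\rho^{n-T}\sum_fq(f)|f|\rho^{-|f|}\le K\rho^{n-T},
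\]
provided $\rho$ is close enough to $1$. The same bound is trivial if $T>n$. Finally, the mean of $\rho^{-T}$ is at most $(d_0/m)\sum_fq(f)|f|\rho^{-|f|}<\infty$.
\end{proof}

Let $d\ge1$ be least with $\sigma^d_*\mu_0=\mu_0$. The measures $\mu_0,\dots,\mu_{d-1}$ are distinct, have average $\mu$, and are mixing for $\sigma^d$ by Lemma \ref{lem:mixing}. Let $Y_i$ be the set of points that are forward generic for $(\sigma^d,\mu_i)$. These sets are disjoint, $\sigma Y_i=Y_{i+1}$, and $d\cdot\mu|_{Y_i}=\mu_i$. The same definition works on a one-sided shift, because a $\sigma^d$-invariant measure is determined by its one-sided projection and $\sigma$ is onto.

Let $\psi_1,\psi_2$ be $\beta$-H\"older. Replacing them by functions of $x_{[-n/3,n/3]}$ makes a uniform error $O(e^{-\beta n/3})$. So Lemma \ref{lem:mixing} gives, for positive multiples $n$ of $d$,
\[
\Big|\int(\psi_1\circ\sigma^n)\psi_2\,d\mu_i-\int\psi_1\,d\mu_i\int\psi_2\,d\mu_i\Big|\le K(\psi_1,\psi_2)\big(e^{-\beta n/3}+\rho^{n/3}\big).
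\]
Negative $n$ follow by exchanging $\psi_1$ and $\psi_2$. Theorem \ref{thm:classical}, applied to the process of $d$-blocks, shows that $(\sigma^d,\mu_i)$ is Bernoulli. This proves \ref{edc}.

\subsection{Central limit theorem}

Let $\psi$ be H\"older with $\int\psi\,d\mu=0$. Then $\Psi=S_d\psi$ has mean zero under $\mu_0$. By \ref{edc},
\[
\int(S_{dn}\psi)^2\,d\mu_0=n\varsigma^2+O(1),\qquad\text{where }\varsigma^2=\sum_{k\in\ZZ}\int\Psi\cdot\Psi\circ\sigma^{dk}\,d\mu_0 .
\]
Under $\mu_0$, the law of $n^{-1/2}S_{dn}\psi$ tends to the centred normal law of variance $\varsigma^2$. This follows from Theorem \ref{thm:classical} if $\varsigma^2>0$, and from the last display if $\varsigma^2=0$. Changing $n$ by less than $d$, or composing with $\sigma^i$ for $0\le i<d$, changes $S_n\psi$ by a bounded amount. So the central limit theorem holds under every $\mu_i$, and hence under $\mu$, with variance $\varsigma^2/d$.

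If $\varsigma^2=0$, the same remarks show that the sums $S_n\psi$ are bounded in $L^2(\mu)$, and we finish by the classical argument for Leonov's theorem \cite{Le61}. The averages $v_n=\frac1n\sum_{k=1}^nS_k\psi$ have a weak limit point $u\in L^2(\mu)$, and
\[
v_n-v_n\circ\sigma=\psi-\tfrac1n(S_n\psi)\circ\sigma\longrightarrow\psi\quad\text{in }L^2(\mu).
\]
Thus $\psi=u-u\circ\sigma$. This argument can be run on a one-sided shift as well.

Conversely, suppose that $\psi$ is cohomologous to a constant. The constant is $\int\psi\,d\mu=0$, so $n^{-1/2}S_n\psi=n^{-1/2}(u-u\circ\sigma^n)$ tends to $0$ in probability, and the variance vanishes. This proves \ref{clt} and completes the proof of Theorem \ref{thm:main}.\qed

\end{document}
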